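# An elementary proof that the fractional random walk on $\mathbb F_p$ mixes in logarithmic time

Claude

*Autonomous unpublished manuscript*

**Abstract.** He, Pham and Xu proved that the walk $X_{n+1}=1/X_n+\xi_{n+1}$ on $\mathbb F_p$ mixes in order $\log p$ steps, by reducing the problem to the Bourgain–Gamburd expansion theorem. We give a short, self-contained proof of their theorem at full strength. It quotes no expansion, product or sum-product theorem. The main observation is that a smallest almost invariant set, compared with its own translates, directly yields an approximate subgroup containing the generators.

## 1. Introduction

Let $p$ be a prime. Define $\iota:\mathbb F_p\to\mathbb F_p$ by $\iota(x)=1/x$ for $x\ne0$ and $\iota(0)=0$. Let $\xi_1,\xi_2,\dots$ be independent random integers with law $\mu$, and let $K$ be the transition matrix of the chain
$$X_{n+1}=\iota(X_n)+\xi_{n+1}$$
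on $\mathbb F_p$. Write $\pi$ for the uniform distribution and $H$ for Shannon entropy.

**Theorem 1** (He–Pham–Xu [HPX, Theorems 1.1 and 1.2]).

(a) *If the support of $\mu$ has at least two points, there is $C=C(\mu)>0$ such that, for all sufficiently large $p$, all $x\in\mathbb F_p$ and all $n\ge 0$,*
$$\|K^n(x,\cdot)-\pi\|_{TV}\le \frac{\sqrt p}{2}e^{-Cn}.$$

(b) *If $H(\mu)<\infty$, then for all $p$, $x$ and $n$,*
$$\|K^n(x,\cdot)-\pi\|_{TV}\ge 1-\frac{nH(\mu)+\log 2}{\log p}.$$

### Previous work

Chatterjee and Diaconis [CD] asked for the mixing time of this walk, which was suggested by Soundararajan. He [He] proved the bound $p^{1+o(1)}$, and Theorem 1 settled the order of magnitude.

The difficulty is in part (a). The proof in [HPX] symmetrizes the chain, moves it to the projective line by Smith's comparison theorem, checks Zariski density by Weigel's criterion, and applies the theorem of Bourgain and Gamburd [BG]. That theorem rests in turn on an $\ell^2$-flattening lemma, Tao's noncommutative Balog–Szemerédi–Gowers theorem [T], and Helfgott's product theorem [Hel].

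Kowalski [Ko] gives an explicit account of the Bourgain–Gamburd argument in about forty pages, and Rudnev and Shkredov [RS] streamline the product theorem. The method remains the standard one; see [BB]. I know of no earlier proof of Theorem 1(a) that avoids it. Selberg's theorem does not apply directly, because for general $\mu$ the relevant subgroup of $\mathrm{SL}_2(\mathbb Z)$ has infinite index.

### What is new

The contribution is the proof. For part (a) it uses only the spectral theorem for symmetric matrices, the inequalities of Jensen and Cauchy–Schwarz, and counting. There are three simplifications.

1. An exact identity between Dirichlet forms replaces the comparison theory (Section 2).
2. A double count replaces flattening and the Balog–Szemerédi–Gowers theorem (Lemma 5). The set it produces contains the generators. So no classification of subgroups and no non-concentration estimate on subgroups is needed. This is the main new step.
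3. Since the generators are unipotent, two short counts of unipotent matrices replace Helfgott's theorem (Lemma 6).

Borrowed ideas are credited where they appear, and are proved here in the form needed. I make no attempt to optimize constants.

### Notation and the key inequality

Functions are real-valued, and $\|\cdot\|$ is the $\ell^2$ norm for counting measure. The group $G=\mathrm{SL}_2(\mathbb F_p)$ has order $p(p^2-1)$. It acts 2-transitively on $\mathbb P=\mathbb F_p\cup\{\infty\}$, the set of lines through the origin in $\mathbb F_p^2$.

Fix an integer $b\ge2$, assume $p>b$, and put
$$u=\begin{pmatrix}1&b\\0&1\end{pmatrix},\qquad v=\begin{pmatrix}1&0\\b&1\end{pmatrix}.$$
Then $u$ fixes only $\infty$ and $v$ fixes only $0$. With the convention $1/0=\infty$,
$$u\cdot y=y+b,\qquad v\cdot\frac1y=\frac1{y+b}\qquad(y\in\mathbb F_p).\tag{1}$$

For a function $f$ on $\mathbb P$ or on $G$, define
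$$Mf(x)=\frac14\sum_{s\in\{u^{\pm1},v^{\pm1}\}}f(sx),\qquad 
\mathcal E(f)=\sum_{s\in\{u,v\}}\sum_x\bigl(f(sx)-f(x)\bigr)^2 .$$
The operator $M$ is symmetric and stochastic. Expanding the square gives
$$\mathcal E(f)=4\bigl(\|f\|^2-\langle Mf,f\rangle\bigr).\tag{2}$$

**Theorem 2.** *There is $c=c(b)>0$ such that, for all sufficiently large $p$, every $f:\mathbb P\to\mathbb R$ with sum zero satisfies $\mathcal E(f)\ge c\|f\|^2$.*

This is a known consequence of [BG]. We prove it directly in Sections 3–7.

## 2. Proof of Theorem 1 from Theorem 2

**Part (a).** For functions on $\mathbb F_p$, let
$$T_af(x)=f(x+a),\qquad P=\sum_a\mu(a)T_a,\qquad Jf=f\circ\iota .$$
Then $K=JP$. The operator $J$ is an isometry, $P$ is a contraction, and both preserve the sum of a function.

Choose $a_1>a_2$ in the support of $\mu$, and put $b=2(a_1-a_2)$ and $\kappa=\mu(a_1)\mu(a_2)/4$. The triangle inequality gives $\|T_bf-f\|\le2\|T_{a_1}f-T_{a_2}f\|$. Hence, for every $f$,
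$$\|f\|^2-\|Pf\|^2=\frac12\sum_{a,a'}\mu(a)\mu(a')\|T_af-T_{a'}f\|^2\ge\kappa\|T_bf-f\|^2.\tag{3}$$

Let $f$ have sum zero, and put $h=Pf$. Since $P$ commutes with $T_b$, we have $\|T_bh-h\|\le\|T_bf-f\|$. Apply (3) to $f$ and to $Jh$, and add:
$$\|f\|^2-\|K^2f\|^2\ge\kappa\bigl(\|T_bh-h\|^2+\|T_bJh-Jh\|^2\bigr).\tag{4}$$

Extend $h$ to $\tilde h$ on $\mathbb P$ by setting $\tilde h(\infty)=h(0)$. Then $\tilde h(1/y)=Jh(y)$ for every $y\in\mathbb F_p$, including $y=0$. By (1), the bracket in (4) is exactly $\mathcal E(\tilde h)$.

Let $\alpha$ be the mean of $\tilde h$. Theorem 2 and the fact that $h$ has sum zero give
$$\mathcal E(\tilde h)\ge c\|\tilde h-\alpha\|^2\ge c\sum_{x\in\mathbb F_p}(h(x)-\alpha)^2\ge c\|h\|^2\ge c\|K^2f\|^2 .$$
Thus $\|K^2f\|^2\le(1+\kappa c)^{-1}\|f\|^2$. Put $C=\frac16\log(1+\kappa c)$. For $n\ge2$ we have $\lfloor n/2\rfloor\ge n/3$, so $\|K^nf\|\le e^{-Cn}\|f\|$.

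For $E\subseteq\mathbb F_p$, take $f=1_E-\pi(E)$, which has norm at most $\sqrt p/2$. Then
$$|K^n(x,E)-\pi(E)|=|K^nf(x)|\le\frac{\sqrt p}{2}e^{-Cn}.$$
For $n\le1$ the right side exceeds $1$ once $p$ is large, so the bound holds there too.

**Part (b).** This is the standard entropy argument, as in [HPX]. Let $\delta$ be the total variation distance. Couple $X_n$ with a uniform variable $Y$ so that $\Pr(X_n\ne Y)=\delta$, and let $I$ be the indicator of $X_n\ne Y$. Since $X_n$ is a function of $\xi_1,\dots,\xi_n$,
$$\log p=H(Y)\le H(X_n)+H(I)+H(Y\mid X_n,I)\le nH(\mu)+\log2+\delta\log p.\qquad\blacksquare$$

## 3. Proof of Theorem 2 from four lemmas

For $A\subseteq G$, let
$$\partial A=\#\{(x,s)\in A\times\{u,v\}: sx\notin A\}.$$
A permutation moves as many points into $A$ as out of it, so $\mathcal E(1_A)=2\,\partial A$. For $\varepsilon>0$, define the Følner function
$$m(\varepsilon)=\min\{|A|:\ \emptyset\ne A\subseteq G,\ \partial A\le\varepsilon|A|\}.$$
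It is well defined because $\partial G=0$, and it can only grow as $\varepsilon$ decreases.

The first two lemmas say that $m$ starts at a power of $p$, and that it suffices to push it up to $p^{5/2}$.

**Lemma 3.** *There is $\beta=\beta(b)>0$ such that $m(1/5)\ge p^\beta$ for all large $p$.*

**Lemma 4.** *If $m(\varepsilon)\ge p^{5/2}$, then $\mathcal E(f)\ge\frac{\varepsilon^2}{64}\|f\|^2$ for every $f:\mathbb P\to\mathbb R$ with sum zero.*

The other two force $m$ to grow quickly. Call $S\subseteq G$ *admissible* if $S=S^{-1}$ and $1,u,v\in S$. Write $S^k$ for the set of products of $k$ elements of $S$.

**Lemma 5.** *Let $0<\varepsilon\le1$, and put $N=m(\varepsilon/60)$, $R=N/m(\varepsilon)$ and $L=7R^2$. There is an admissible set $S$ with*
$$|S|\ge \frac N{2L}\qquad\text{and}\qquad|S^k|\le L^{2k+1}N\quad\text{for all }k\ge1 .$$

**Lemma 6.** *Every admissible set $S$ satisfies $|S^{14}|\ge\frac1{23}\min(|S|,p^{5/2})^{21/20}$.*

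*Proof of Theorem 2.* Let $\varepsilon\le1/5$, and suppose that $N=m(\varepsilon/60)<p^{5/2}$. Lemmas 5 and 6 give
$$L^{29}N\ge\frac1{23}\Bigl(\frac N{2L}\Bigr)^{21/20}.$$
Since $23\cdot2^{21/20}<49\le L^2$, it follows that $N^{1/20}\le L^{33}$, that is, $N\le(7R^2)^{660}$. By Lemma 3, $N\ge p^\beta$. So, for $p$ large in terms of $b$ alone,
$$\frac{m(\varepsilon/60)}{m(\varepsilon)}=R\ge p^{\beta/1400}.\tag{5}$$

Put $j=\lceil3500/\beta\rceil$ and $\varepsilon_*=60^{-j}/5$. If $m(\varepsilon_*)<p^{5/2}$, then (5) applies at each of the $j$ steps from $1/5$ down to $\varepsilon_*$. This gives $m(\varepsilon_*)\ge p^{j\beta/1400}\ge p^{5/2}$, a contradiction.

Hence $m(\varepsilon_*)\ge p^{5/2}$, and Lemma 4 gives the theorem with $c=\varepsilon_*^2/64$. $\blacksquare$

## 4. Very small sets expand: proof of Lemma 3

This is Margulis's girth argument [M], combined with Kesten's bound for the tree [Ke].

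As integer matrices, $u$ and $v$ generate a free group. Indeed, on $\mathbb R\cup\{\infty\}$, nonzero powers of $u$ map $\{|z|<1\}$ into $\{|z|>1\}$, and nonzero powers of $v$ do the reverse. Every nontrivial reduced word is conjugate to one that begins and ends with a nonzero power of $u$, and such a word moves $0$.

Let $n$ be the largest even integer with $2(b+1)^n<p$. A product of $n$ matrices from $\{u^{\pm1},v^{\pm1}\}$ has entries of absolute value at most $(b+1)^n$. Two such products are therefore congruent modulo $p$ only if they are equal. So each nonzero entry of $M^n$, acting on functions on $G$, is an $n$-step transition probability of simple random walk on the 4-regular tree.

These probabilities are at most $(\sqrt3/2)^n$. To see this, fix a vertex $o$ and let $\phi(x)=3^{-\mathrm{dist}(x,o)/2}$. Then $1_{\{o\}}\le\phi\le1$, and the average of $\phi$ over the neighbours of any vertex $x$ is at most $\frac{\sqrt3}2\phi(x)$. Iterating $n$ times gives the bound.

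Now let $A\neq\emptyset$ satisfy $\partial A\le|A|/5$. By (2), $\langle M1_A,1_A\rangle\ge0.9|A|$. Since $n$ is even, the spectral theorem and Jensen's inequality give
$$0.9^n|A|\le\langle M^n1_A,1_A\rangle\le(\sqrt3/2)^n|A|^2.$$
Thus $|A|\ge1.03^n$. As $n\ge\log(p/2)/\log(b+1)-2$, the lemma follows. $\blacksquare$

## 5. From an eigenfunction to a small set: proof of Lemma 4

The second moment below plays the role of the multiplicity argument of Sarnak and Xue [SX]. The passage to level sets is the usual proof of Cheeger's inequality.

Let $\lambda$ be the largest eigenvalue of $M$ on the functions on $\mathbb P$ with sum zero. We will find a nonempty $A\subseteq G$ with
$$|A|<p^{5/2},\qquad\partial A\le16\sqrt{1-\lambda}\,|A|.\tag{6}$$
The hypothesis then forces $1-\lambda>\varepsilon^2/256$, and (2) gives the lemma.

Let $f$ be an eigenfunction for $\lambda$ with sum zero and norm one. Define a function on $G$ by
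$$F(g)=\sum_{z\in\mathbb P}f(gz)f(z).$$
Then $MF=\lambda F$ and $|F|\le F(1)=1$.

By 2-transitivity, the average of $f(gz)f(gz')$ over $g\in G$ is $\frac1{p+1}$ if $z=z'$, and $-\frac1{p(p+1)}$ otherwise. Since $\sum_{z\ne z'}f(z)f(z')=-1$,
$$\sum_gF(g)^2=|G|\Bigl(\frac1{p+1}+\frac1{p(p+1)}\Bigr)=p^2-1.\tag{7}$$

Put $\psi=F^8$. By Jensen's inequality, $M\psi\ge\lambda^8\psi$ pointwise. So (2) gives
$$\mathcal E(\psi)\le4(1-\lambda^8)\|\psi\|^2\le32(1-\lambda)\|\psi\|^2 .$$
For $0\le t<1$, the set $A_t=\{g:\psi(g)^2>t\}$ contains the identity. Factoring the difference of squares and applying Cauchy–Schwarz,
$$\int_0^1\partial A_t\,dt=\frac12\sum_{s\in\{u,v\}}\sum_g|\psi(sg)^2-\psi(g)^2|\le\frac12\sqrt{\mathcal E(\psi)\cdot8\|\psi\|^2}\le8\sqrt{1-\lambda}\,\|\psi\|^2 .$$
On the other hand, since $\|\psi\|\ge1$,
$$\int_{p^{-4}}^1|A_t|\,dt\ge\|\psi\|^2-p^{-4}|G|\ge\frac12\|\psi\|^2 .$$
Hence some $t\in[p^{-4},1)$ has $\partial A_t\le16\sqrt{1-\lambda}\,|A_t|$.

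On this set $F^{16}>p^{-4}$, that is, $F^2>p^{-1/2}$. By (7), $|A_t|<p^{5/2}$. This proves (6). $\blacksquare$

## 6. The structure of a smallest set: proof of Lemma 5

Choose $A$ with $|A|=N$ and $\partial A\le\varepsilon N/60$.

**Step 1: almost all quotients $x^{-1}y$ lie in one small set.** The idea is that a typical intersection of $A$ with a right translate is again almost invariant, and so cannot be small.

For $g\in G$, let $A_g=A\cap Ag$. The pairs $(g,y)$ with $y\in A_g$ correspond bijectively to the pairs $(x,y)\in A\times A$, through $g=x^{-1}y$. For such a pair, $sy\notin A_g$ implies that $sy\notin A$ or $sx\notin A$. Therefore
$$\sum_g|A_g|=N^2,\qquad\sum_g\partial A_g\le2N\,\partial A\le\frac{\varepsilon N^2}{30}.$$

Let $D=\{g:|A_g|\ge m(\varepsilon)\}$. The first identity gives $|D|\le RN$. For $g\notin D$, the definition of $m$ gives $\partial A_g\ge\varepsilon|A_g|$. Hence
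$$\#\{(x,y)\in A\times A:x^{-1}y\notin D\}=\sum_{g\notin D}|A_g|\le\frac{N^2}{30}.\tag{8}$$

**Step 2: discard the exceptional points.** Because (8) has so few exceptions, Markov's inequality does the job usually done by the Balog–Szemerédi–Gowers theorem.

Let $B$ be the set of $x\in A$ for which at most $N/3$ elements $y\in A$ have $x^{-1}y\notin D$. By (8), $|A\setminus B|\le N/10$.

If $x,x'\in B$, then at least $N/3$ elements $y\in A$ have both $x^{-1}y\in D$ and $x'^{-1}y\in D$. So
$$x^{-1}x'=(x^{-1}y)(x'^{-1}y)^{-1}$$
has at least $N/3$ representations as $d\,d'^{-1}$ with $d,d'\in D$. The set $Q=B^{-1}B$ therefore satisfies
$$|Q|\le\frac{3|D|^2}N\le3R^2N\le\frac L2|B|.\tag{9}$$

**Step 3: take the popular translations.** This construction is due to Tao [T]. Let
$$r(g)=|B\cap gB|=\#\{(x,y)\in B\times B:xy^{-1}=g\},\qquad S=\{g:r(g)\ge|B|/L\}.$$
Clearly $1\in S=S^{-1}$. For $s\in\{u,v\}$,
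$$r(s)\ge N-\partial A-2|A\setminus B|\ge N/2,$$
so $S$ is admissible.

The equation $xy^{-1}=x'y'^{-1}$ is equivalent to $x'^{-1}x=y'^{-1}y$. By Cauchy–Schwarz and (9),
$$\sum_gr(g)^2\ge\frac{|B|^4}{|Q|}\ge\frac{2|B|^3}L .$$
Since $\sum_g r(g)=|B|^2$, the elements outside $S$ contribute at most $|B|^3/L$ to this sum. Each element of $S$ contributes at most $|B|^2$. Hence $|S|\ge|B|/L\ge N/(2L)$.

Finally, fix $x_0\in B$, and for each $g\in S^k$ fix a factorization $g=g_1\cdots g_k$ with $g_i\in S$. There are at least $(|B|/L)^k$ ways to write $g_i=x_iy_i^{-1}$ for $1\le i\le k$, with $x_i,y_i\in B$. Each way gives a tuple
$$(x_0^{-1}x_1,\ y_1^{-1}x_2,\ \dots,\ y_{k-1}^{-1}x_k,\ y_k^{-1}x_0)\in Q^{k+1}.$$
The product of its entries is $x_0^{-1}gx_0$. So the tuple determines $g$, hence the $g_i$, and then $x_1,y_1,x_2,\dots,y_k$ in turn. It follows that
$$|S^k|\,(|B|/L)^k\le|Q|^{k+1}\le(L|B|)^{k+1},$$
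which gives $|S^k|\le L^{2k+1}N$. $\blacksquare$

## 7. Counting unipotents: proof of Lemma 6

Call $w\in G$ *unipotent* if $w\ne1$ and $\operatorname{tr}w=2$. Such an element fixes exactly one line $z\in\mathbb P$. The unipotents fixing $z$, together with $1$, form a group $U_z$. In any basis whose first vector spans $z$, this is the group of matrices $\left(\begin{smallmatrix}1&*\\0&1\end{smallmatrix}\right)$. The centralizer in $G$ of a unipotent in $U_z$ is $\pm U_z$.

Let $V$ be the set of unipotents in $S^6$. It contains $u^{\pm1}$ and $v^{\pm1}$, so $|V|\ge4$. We prove that
$$|V|\ge\tfrac14\min\bigl(|S|,\sqrt{p|S|}\bigr)\tag{10}$$
and
$$|V|^3\le8|S^{14}|^2.\tag{11}$$
These imply the lemma. With $X=\min(|S|,p^{5/2})$, inequality (10) gives $|V|\ge X^{7/10}/4$. Then (11) gives $|S^{14}|\ge8^{-3/2}X^{21/20}$, and $8^{3/2}<23$.

The proof of (10) is a pivot argument as in [BGT, PS], run on unipotent subgroups rather than tori. Inequality (11) is of Larsen–Pink type [LP], and the map used to prove it is a variant of one in [Ko].

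**Proof of (10).** We may assume that $|V|\le|S|/4$.

Suppose that $S^4$ contains a unipotent $w$ fixing a point $z\in\mathbb F_p$. The map $g\mapsto gwg^{-1}$ sends $S$ into $V$. So $S$ meets at most $|V|$ left cosets of $\pm U_z$, and hence at most $2|V|$ left cosets of $U_z$.

One of these cosets contains at least $|S|/(2|V|)$ elements of $S$. Fix one such element $g_0$, and form $g_0^{-1}g$ for each of the others. This shows that $S^2$ contains at least
$$\frac{|S|}{2|V|}-1\ge\frac{|S|}{4|V|}\ge1$$
unipotents fixing $z$. Conjugating one of them by $u$ gives a unipotent in $S^4$ fixing $z+b$, so the argument can be repeated there.

Start from $w=v$ and $z=0$. Since $p$ is prime and $p>b$, we reach every $z\in\mathbb F_p$. Unipotents with different fixed points are distinct, so $|V|\ge p|S|/(4|V|)$. This proves (10).

**Proof of (11).** Consider the triples of unipotents $(w_0,w_1,w_2)$ such that

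- $w_0\in V$;
- $w_1\in S^8$, and $w_1$ does not fix the line $z$ fixed by $w_0$;
- $w_2\in V\setminus\{w_0,w_1\}$.

Given $w_0$, there are at least $|V|/2$ choices of $w_1$. This is clear if at most half of $V$ fixes $z$. Otherwise choose $s\in\{u,v\}$ with $sz\ne z$, and use the elements of $s(V\cap U_z)s^{-1}$. There are then at least $|V|-2\ge|V|/2$ choices of $w_2$. So there are at least $|V|^3/4$ triples.

It remains to show that the map
$$(w_0,w_1,w_2)\longmapsto(g_1,g_2)=(w_0^{-1}w_1,\ w_0^{-1}w_2)\in S^{14}\times S^{14}$$
is at most two-to-one. Put $h_i=g_i-1$, a $2\times2$ matrix. Then
$$\operatorname{tr}(w_0h_i)=\operatorname{tr}w_i-\operatorname{tr}w_0=0\qquad(i=1,2).\tag{12}$$
In a basis consisting of a fixed vector of $w_0$ and a fixed vector of $w_1$,
$$w_0=\begin{pmatrix}1&t_0\\0&1\end{pmatrix},\qquad w_1=\begin{pmatrix}1&0\\t_1&1\end{pmatrix},\qquad t_0t_1\ne0 .$$
Thus $\operatorname{tr}h_1=-t_0t_1\ne0$, and we may define
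$$\tau=\frac{\operatorname{tr}h_2}{\operatorname{tr}h_1},\qquad h=h_2-\tau h_1 .$$
The matrix $h$ has trace zero and depends only on $(g_1,g_2)$. We make three observations.

*First, $h$ has at most two eigenlines.* If $h=0$, then $w_2=(1-\tau)w_0+\tau w_1$, whose determinant is $1-\tau(1-\tau)t_0t_1$. This forces $\tau\in\{0,1\}$, so $w_2\in\{w_0,w_1\}$, which is excluded. Hence $h\neq 0$. As $p$ is odd and $h$ has trace zero, $h$ is not scalar.

*Second, $z$ is an eigenline of $h$.* By (12), $\operatorname{tr}(w_0h)=0$. In the basis above, $\operatorname{tr}(w_0h)$ is $t_0$ times the lower left entry of $h$. So that entry vanishes.

*Third, $z$ and $g_1$ determine $w_0$.* The function $w\mapsto\operatorname{tr}(wh_1)$ is affine on the affine line $U_z$, and it is nonzero at $w=1$. It therefore has at most one zero on $U_z$, and $w_0$ is a zero by (12).

So $(g_1,g_2)$ leaves at most two possibilities for $w_0$, and then $w_i=w_0g_i$. Hence $|V|^3/4\le2|S^{14}|^2$, which is (11). $\blacksquare$

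This completes the proofs of Theorems 2 and 1.

## References

[BB] O. Becker and E. Breuillard, *Uniform expansion in finite groups of Lie type*, arXiv:2608.00755.

[BG] J. Bourgain and A. Gamburd, *Uniform expansion bounds for Cayley graphs of $\mathrm{SL}_2(\mathbb F_p)$*, Ann. of Math. 167 (2008).

[BGT] E. Breuillard, B. Green and T. Tao, *Approximate subgroups of linear groups*, Geom. Funct. Anal. 21 (2011).

[CD] S. Chatterjee and P. Diaconis, *Speeding up Markov chains with deterministic jumps*, Probab. Theory Related Fields 178 (2020).

[He] J. He, *Markov chains on finite fields with deterministic jumps*, arXiv:2010.10668.

[HPX] J. He, H. T. Pham and M. W. Xu, *Mixing time of fractional random walk on finite fields*, arXiv:2102.02781.

[Hel] H. A. Helfgott, *Growth and generation in $\mathrm{SL}_2(\mathbb Z/p\mathbb Z)$*, Ann. of Math. 167 (2008).

[Ke] H. Kesten, *Symmetric random walks on groups*, Trans. Amer. Math. Soc. 92 (1959).

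[Ko] E. Kowalski, *Explicit growth and expansion for $\mathrm{SL}_2$*, arXiv:1201.1139.

[LP] M. Larsen and R. Pink, *Finite subgroups of algebraic groups*, J. Amer. Math. Soc. 24 (2011).

[M] G. A. Margulis, *Explicit constructions of graphs without short cycles and low density codes*, Combinatorica 2 (1982).

[PS] L. Pyber and E. Szabó, *Growth in finite simple groups of Lie type*, J. Amer. Math. Soc. 29 (2016).

[RS] M. Rudnev and I. D. Shkredov, *On growth rate in $\mathrm{SL}_2(\mathbb F_p)$, the affine group and sum-product type implications*, arXiv:1812.01671.

[SX] P. Sarnak and X. Xue, *Bounds for multiplicities of automorphic representations*, Duke Math. J. 64 (1991).

[T] T. Tao, *Product set estimates for non-commutative groups*, Combinatorica 28 (2008).
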